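# MEASURE THEORY IN ARBITRARY LOCALES

Claude

*Autonomous unpublished manuscript*

**or**

# THE LUSIN PROPERTY BEHIND LEROY'S THEOREM

## INTRODUCTION

Let $\mu$ be a bounded measure on a regular locale. Olivier Leroy⁽¹⁾ proved that the outer measure $\mu^*$ satisfies
$$\mu^*(A\cup B)+\mu^*(A\cap B)=\mu^*(A)+\mu^*(B)$$
for all sublocales $A,B$, and that it is continuous along increasing sequences. He also proved that each sublocale has a *reduction*, a smallest sublocale of the same measure. Simpson⁽²⁾ independently obtained a σ-additive extension for σ-locales in which every σ-sublocale is an intersection of opens. More recently, Lehner⁽³⁾ constructed an additive extension, continuous along filtered intersections, for Radon measures on Hausdorff spaces.

Each of these results assumes a separation axiom. We replace that assumption by a condition which is necessary and sufficient on every locale:

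> *A bounded measure has a σ-additive extension to all sublocales, with reductions, if and only if, for every sequence of opens $(U_n)$, it is carried by locally closed sublocales on which all the $U_n$ become closed.*

This is Theorem 1. The condition is a form of Lusin's theorem, and the hard part is its necessity. For locales with a countable base we obtain a converse to Leroy's theorem: his conclusions hold exactly when the measure is carried by countably many *regular* locally closed sublocales. We also find the exact range of his formula for $\mu^*$ and of his theorem on the Boolean algebra of reduced sublocales, and we remove boundedness.

On analytic spaces, which include all quasi-Polish spaces, reductions need not be required and the criterion concerns points (Theorem 2). *A finite Borel measure has a σ-additive extension to all sublocales if and only if almost every point is locally closed.* If all points are locally closed, every Borel measure extends, even one that is not σ-finite.

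On these spaces *the σ-additive extension is unique if and only if the measure is purely atomic* (Theorem 3). Lebesgue measure itself has a continuum of isometry-invariant σ-additive extensions to the sublocales of $\mathbb R^d$ (Theorem 4).

We give no criterion, on a general locale, for the existence of a σ-additive extension *without* reductions. The annex shows that this question contains the Banach–Ulam measure problem. We work in ZFC.

---
⁽¹⁾ O. Leroy, *Théorie de la mesure dans les lieux réguliers*, arXiv:1303.5631, cited below as [L].
⁽²⁾ A. Simpson, *Measure, randomness and sublocales*, Ann. Pure Appl. Logic 163 (2012).
⁽³⁾ G. Lehner, *Measure theory via locales*, arXiv:2510.08826.

## TABLE OF CONTENTS

**I. The canonical extension.** 1. Definitions. 2. Construction. 3. Increasing sequences.

**II. The Lusin property.** 1. Definitions. 2. Antichains of positive measure. 3. The main theorem. 4. Outer measure and regularity. 5. Reduced sublocales. 6. Unbounded measures.

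**III. Measure theory in analytic spaces.** 1. Notation. 2. Locally closed points.

**IV. Other extensions.** 1. Traces on small compact sets. 2. Uniqueness.

**V. Annex: three examples.**

## I – THE CANONICAL EXTENSION

### 1. Definitions.

Write $O(E)$ for the opens of a locale $E$ and $S(E)$ for its sublocales. The opens generate a Boolean algebra $b(E)\subset S(E)$, whose elements we call *constructible*. They are the finite unions of *locally closed* sublocales $U\cap F$, with $U$ open and $F$ closed. For constructible $H$, put $A-H=A\cap(E-H)$. We use four facts.

**(F1)** $A\cup\bigcap_iB_i=\bigcap_i(A\cup B_i)$ [L, II, Lemma 4]. In particular $S(E)$ is distributive. For constructible $H$ we have $H\cap A\subset B\iff A\subset B\cup(E-H)$, so $H\cap\bigcup_iA_i=\bigcup_i(H\cap A_i)$.

**(F2)** A sublocale is the intersection of the constructibles that contain it [L, II, Lemma 3].

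**(F3)** A closed sublocale $P$ has a smallest dense sublocale $\gamma(P)$. Thus $\gamma(P)\subset A$ if and only if $A\cap P$ is dense in $P$. Each sublocale is the union of the $\gamma(P)$ that it contains [L, I.11 and IV, Proposition 1].

**(F4)** A subset $S$ of a space $X$ defines a sublocale $[S]$. The map $S\mapsto[S]$ preserves all unions, and intersections with open or closed sets [L, V, Propositions 2–4]. Sobriety is not needed for this. We can therefore identify $b([X])$ with the constructible subsets of $X$. For such a subset $H$, we have $[S]\subset H\iff S\subset H$.

**Definition 1.** A *measure* on $E$ is an increasing map $\mu:O(E)\to[0,\infty]$ that vanishes on $\emptyset$, preserves directed suprema, and satisfies $\mu(U\cup V)+\mu(U\cap V)=\mu(U)+\mu(V)$. **Measures are bounded unless we say otherwise.**

**Definition 2.** A map $\nu:S(E)\to[0,\infty]$ is *strictly additive* if it is increasing, vanishes on $\emptyset$, and satisfies
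$$\nu(A\cup B)+\nu(A\cap B)=\nu(A)+\nu(B).$$
It is *σ-additive* if moreover $\nu(\bigcup A_n)=\sup\nu(A_n)$ for every increasing sequence. A *reduction* of $A$ is a smallest $A'\subset A$ with $\nu(A')=\nu(A)$.

### 2. Construction.

By the Smiley–Horn–Tarski theorem⁽⁴⁾, a measure $\mu$ extends uniquely to a finitely additive map $b(E)\to\mathbb R^+$, still written $\mu$. Its *canonical extension* is
$$\bar\mu(A)=\inf\{\mu(H)\mid H\in b(E),\ A\subset H\}.$$
Every strictly additive extension $\nu$ of $\mu$ agrees with $\mu$ on $b(E)$, so $\nu\le\bar\mu$.

Let $T$ be the Stone space of $b(E)$, and $\hat H$ the clopen set corresponding to $H$. Let $m$ be the Radon measure on $T$ with $m(\hat H)=\mu(H)$, and $\mathbb B$ its measure algebra. This is a complete Boolean algebra, on which $m$ is strictly positive and continuous along directed suprema and filtered infima. Write $\varphi(H)$ for the class of $\hat H$, and extend $\varphi$ to $S(E)$ by
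$$\varphi(A)=\bigwedge\{\varphi(H)\mid H\in b(E),\ A\subset H\}.$$
Then $\bar\mu=m\circ\varphi$. The following preliminary lemma combines chapter II of [L] with the passage through the measure algebra used by Lehner.

**Lemma 1.** *The map $\varphi$ preserves finite unions and all intersections. The map $\bar\mu$ is strictly additive and continuous along filtered intersections, and every sublocale has a reduction for it.*

*Proof.* On opens, $\varphi$ preserves finite unions and intersections. It also preserves directed unions of opens, since the two sides of $\bigvee\varphi(U_i)\le\varphi(\bigcup U_i)$ have the same measure.

For $c\in\mathbb B$, the image of $U\mapsto c\wedge\varphi(U)$ is therefore a quotient frame of $O(E)$. It defines a sublocale $R_c$, and $R_c\cap U\subset V$ if and only if $c\wedge\varphi(U)\le\varphi(V)$. This proves
$$R_c\subset A\iff c\le\varphi(A)\tag{1}$$
when $A=V\cup(E-U)$. Finite intersections give (1) for constructible $A$, and (F2) gives it for all $A$.

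By (1), $\varphi$ preserves intersections. With $H\supset A$ and $K\supset B$ ranging over constructibles,
$$\varphi(A)\vee\varphi(B)=\bigwedge_{H,K}\varphi(H\cup K)=\varphi(A\cup B).$$
The additivity and continuity of $\bar\mu$ follow from those of $m$. Finally, $A'\subset A$ has the same measure as $A$ exactly when $\varphi(A')=\varphi(A)$. So (1) shows that $R_{\varphi(A)}$ is the reduction of $A$. ∎

### 3. Increasing sequences.

**Lemma 2.** *The map $\bar\mu$ is σ-additive if and only if*
$$\bar\mu\Big(\bigcup_nH_n\Big)=\sup_n\mu(H_n)\quad\text{for every increasing sequence in } b(E).\tag{P}$$

*Proof.* Assume (P); we argue as in [L, III, Lemma 1]. Given an increasing sequence $(A_n)_{n\ge1}$, choose constructibles $K_n\supset A_n$ with $m(\varphi(K_n)\setminus\varphi(A_n))<\varepsilon2^{-n}$. Then $H_n=K_1\cup\dots\cup K_n$ satisfies $\mu(H_n)\le\bar\mu(A_n)+\varepsilon$. Hence $\bar\mu(\bigcup A_n)\le\sup\bar\mu(A_n)+\varepsilon$. The converse is clear. ∎

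**Lemma 3.** *If $\nu$ is a σ-additive extension of $\mu$ for which $E$ has a reduction, then $\nu=\bar\mu$.*

*Proof.* Let $R$ be this reduction. If $\bar\mu(B)=\mu(E)$, every constructible containing $B$ has full measure and so contains $R$. By (F2) we get $R\subset B$, and $\nu(B)=\mu(E)$.

Given $A$, choose decreasing constructibles $H_n\supset A$ with $\mu(H_n)\to\bar\mu(A)$, and put $A'=\bigcup(E-H_n)$. Then $\nu(A')=\mu(E)-\bar\mu(A)$. Also $\bar\mu(A\cup A')\ge\bar\mu(A)+\mu(E-H_n)$ for all $n$, so $\bar\mu(A\cup A')=\mu(E)$. Therefore
$$\mu(E)=\nu(A\cup A')\le\nu(A)+\mu(E)-\bar\mu(A).$$
Together with $\nu\le\bar\mu$, this gives the result. ∎

---
⁽⁴⁾ M. F. Smiley, *An extension of metric distributive lattices with an application in general analysis*, Trans. AMS 56 (1944); A. Horn and A. Tarski, *Measures in Boolean algebras*, Trans. AMS 64 (1948).

## II – THE LUSIN PROPERTY

### 1. Definitions.

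**Definition 1.** A family of constructibles *carries* $\mu$ if its finite unions have measures arbitrarily close to $\mu(E)$. Equivalently, its image under $\varphi$ has supremum $1$. Some countable subfamily then carries $\mu$.

**Definition 2.** A locally closed sublocale $L$ is *adapted* to a sequence of opens $(U_n)$ if every $U_n\cap L$ is closed in $L$. The measure $\mu$ has the *Lusin property* if, for every sequence of opens, the adapted sublocales carry $\mu$.

Our aim is to show that this property is equivalent to (P). To produce adapted sublocales from (P), we first find large antichains in $T$.

### 2. Antichains of positive measure.

**In this section we assume (P) and $\mu(E)=1$, and we fix opens $U_1,U_2,\dots$**

Give $T$ the Priestley order: $x\le y$ if $x\in\hat U$ implies $y\in\hat U$ for every open $U$. This relation is closed in $T^2$. If $L$ is locally closed, then $\hat L$ is *convex*: $x\le y\le z$ and $x,z\in\hat L$ imply $y\in\hat L$.

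Write $x\prec y$ if $x\le y$ and some $\hat U_n$ contains $y$ but not $x$. This relation is irreflexive, transitive and σ-compact. Chains and antichains below refer to $\prec$.

**Lemma 1.** *Let $(D_n)$ be a sequence of constructibles, and $Y\subset T$ a Borel set with $m(Y\setminus\bigcup\hat D_n)>0$. There is a locally closed $L$, disjoint from every $D_n$, with $m(\hat L\cap Y)>0$.*

*Proof.* Apply (P) to the finite unions of the $D_n$. It gives a constructible $H$ containing all the $D_n$, with $\mu(H)<m(Y\cup\bigcup\hat D_n)$. Then $m(Y\setminus\hat H)>0$. One of the finitely many locally closed pieces of $E-H$ will do. ∎

**Lemma 2.** *Let $C\subset T$ be Borel, with $m(C)>0$. There is $\varepsilon\in(0,1]$ such that every constructible $D$ with $\mu(D)\le\varepsilon$ is disjoint from some locally closed $L$ with $m(\hat L\cap C)\ge\varepsilon$.*

*Proof.* Otherwise choose a counterexample $D_n$ for each $\varepsilon_n=2^{-n-1}m(C)$, $n\ge1$. Since $\sum\mu(D_n)<m(C)$, Lemma 1 gives $L$ disjoint from all the $D_n$, with $m(\hat L\cap C)>0$. But $m(\hat L\cap C)<\varepsilon_n$ for every $n$, a contradiction. ∎

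**Lemma 3 (the main lemma).** *Every Borel set $C\subset T$ of positive measure contains a compact antichain of positive measure.*

*Proof.* Take $\varepsilon$ from Lemma 2. Choose an integer $r$ so large that, with $k=r^2$,
$$\beta:=r+k^2(1-\varepsilon/2)^r<\varepsilon k/4.$$

a) *A random constructible.* Fix $n$. Select each atom of the finite Boolean algebra generated by $U_1,\dots,U_n$ independently, with probability $\varepsilon/2$. Let $D$ be the union of the selected atoms. The expectation of $\mu(D)$ is $\varepsilon/2$, so $\mu(D)\le\varepsilon$ with probability at least $1/2$.

For each such $D$, fix $L_D$ as in Lemma 2. For the other $D$, put $L_D=\emptyset$. Define a simple function $w_n:T\to[0,1]$ by
$$w_n(x)=\operatorname{Prob}(x\in\hat L_D).$$
Then $\int_Cw_n\,dm\ge\varepsilon/2$.

b) *An estimate on chains.* Let $x_1\prec\dots\prec x_k$. For all large $n$ these points lie in distinct atoms. By convexity, $\{i\mid x_i\in\hat L_D\}$ is an interval of integers, and none of the corresponding atoms is selected. The probability that some $r$ consecutive points of the chain all lie in unselected atoms is at most $k(1-\varepsilon/2)^r$. The expected size of the interval is thus at most $\beta$. In other words,
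$$\sum_{i=1}^kw_n(x_i)\le\beta\qquad\text{for all large }n.$$

c) *Passage to the limit.* By weak compactness in $L^2(m)$ and Mazur's lemma, there are finite convex combinations $v_j$ of the $w_n$, $n\ge j$, that converge almost everywhere. Define $w=\liminf v_j$ at every point. Then $\int_Cw\,dm\ge\varepsilon/2$, and $\sum_iw(x_i)\le\beta$ for every chain of $k$ points.

The Borel set $\{x\in C\mid w(x)\ge\varepsilon/4\}$ therefore has positive measure and contains no chain of $k$ points. Let $C_1$ be a compact subset of it with positive measure.

d) *Decomposition by height.*⁽⁵⁾ Let $C_j$ be the set of last points of chains of $j$ points in $C_1$. It is σ-compact because $\prec$ is, and $C_k=\emptyset$. The sets $C_j\setminus C_{j+1}$, $j<k$, are Borel antichains that cover $C_1$. One of them contains a compact set of positive measure. ∎

### 3. The main theorem.

**Theorem 1.** *For a bounded measure $\mu$ on an arbitrary locale $E$, the following are equivalent.*

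*a) The measure $\mu$ has a σ-additive extension to $S(E)$ for which $E$ has a reduction.*

*b) The canonical extension $\bar\mu$ is σ-additive.*

*c) The measure $\mu$ has the Lusin property.*

*The extension in a) is then unique and equal to $\bar\mu$. It is continuous along filtered intersections, and every sublocale has a reduction.*

*Proof.* Chapter I gives a) ⟺ b) and the last assertions. We may assume $\mu(E)=1$.

c) ⟹ b). Let $(H_n)$ be an increasing sequence of constructibles. They are built from countably many opens. Choose $L_1,\dots,L_p$ adapted to these opens, with $\mu(\bigcup L_i)>1-\varepsilon$.

Each $H_n\cap L_i$ is open in $L_i$, say $H_n\cap L_i=V_{n,i}\cap L_i$ with $V_{n,i}$ open. Put $W_i=L_i\cap\bigcup_nV_{n,i}$. This is locally closed. Since $\varphi$ preserves unions of opens, $\varphi(W_i)\le\bigvee_n\varphi(H_n)$. The constructible
$$\Big(E-\bigcup_iL_i\Big)\cup\bigcup_iW_i$$
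contains all the $H_n$ and has measure at most $\varepsilon+\sup\mu(H_n)$. So (P) holds.

b) ⟹ c). Suppose that the sublocales adapted to $(U_n)$ do not carry $\mu$. Then there is a Borel set $C\subset T$ of positive measure with $m(\hat L\cap C)=0$ for every adapted $L$. By Lemma 3, $C$ contains a compact antichain $K$ with $m(K)>0$.

Fix $n$. If $x\in K\setminus\hat U_n$ and $y\in K\cap\hat U_n$, then $x\not\le y$. So some open $V$ satisfies $x\in\hat V$ and $y\notin\hat V$. Use compactness twice, taking a finite intersection over $y$ and then a finite union over $x$. This gives an open $V_n$ with
$$K\cap\hat V_n=K\setminus\hat U_n.$$

Put $D_n=(U_n\cap V_n)\cup(E-(U_n\cup V_n))$. No $\hat D_n$ meets $K$. By Lemma 1 there is a locally closed $L$, disjoint from all the $D_n$, with $m(\hat L\cap K)>0$. But $L\cap U_n=L-V_n$ for every $n$, so $L$ is adapted. This contradicts the choice of $C$. ∎

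### 4. Outer measure and regularity.

Leroy's extension is $\mu^*(A)=\inf\{\mu(V)\mid V\text{ open},\ A\subset V\}$. It corresponds to replacing "locally closed" by "closed".

**Proposition 1.** *The following are equivalent.*

*a) The map $\mu^*$ is strictly additive.*

*b) For every open $U$, $\mu(U)=\sup\{\mu(F)\mid F\text{ closed},\ F\subset U\}$.*

*c) For every sequence of opens, the closed adapted sublocales carry $\mu$.*

*d) $\mu^*=\bar\mu$.*

*These conditions hold if every closed sublocale is an intersection of opens, and in particular if $E$ is regular.*

*Proof.* a) ⟹ b). We have $\mu^*(E-U)=\mu(E)-\mu(U)$. Take complements of the open neighbourhoods of $E-U$.

b) ⟹ c). Choose closed $F_n\subset U_n$ with $\mu(U_n-F_n)<\varepsilon2^{-n}$. Then $F=E-\bigcup(U_n-F_n)$ is closed, $\mu(F)\ge\mu(E)-\varepsilon$, and $F\cap U_n=F\cap F_n$.

c) ⟹ d). Let $H$ be constructible. Choose closed $F_1,\dots,F_p$, adapted to the opens from which $H$ is built, with $\mu(E-\bigcup F_i)<\varepsilon$. Each $F_i-H$ is closed. So $E-\bigcup(F_i-H)$ is an open neighbourhood of $H$ of measure at most $\mu(H)+\varepsilon$.

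d) ⟹ a) is I, Lemma 1.

If $E-U$ is the intersection of its open neighbourhoods, the continuity of $\bar\mu$ along filtered intersections gives b). Regular locales have this property by [L, III, Lemma 2]. ∎

Theorem 1 thus contains Leroy's theorem.

**Corollary.** *If the regular locally closed sublocales carry $\mu$, then $\mu$ has the Lusin property. If the regular closed sublocales carry $\mu$, then $\mu^*$ is σ-additive. When $E$ has a countable base, both converses hold.*

*Proof.* The restriction of $\mu$ to the opens of a locally closed $L$ is a measure on $L$. If $L$ is regular, Proposition 1 c) applies to it, which gives the direct statements. Conversely, a sublocale adapted to a countable base has a base of clopens, so it is regular. ∎

**Remark.** Theorem 1 and Proposition 1 hold, with the same proofs, for σ-locales and σ-sublocales, which is Simpson's setting. Fact (F1) holds because the congruences of a σ-frame form a frame⁽⁶⁾. Fact (F2) holds because a congruence is a join of principal ones. Only countable unions of opens are then needed.

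### 5. Reduced sublocales.

Call a sublocale *reduced* if it equals its reduction for $\bar\mu$. Let $R$ be the reduction of $E$. Since $\varphi(R)=1$, the restriction of $\bar\mu$ to $O(R)$ is a measure $\mu_R$. Its canonical extension is the restriction of $\bar\mu$ to $S(R)$. We can now give the exact range of [L, III, Theorem 2].

**Proposition 2.** *The reduced sublocales form a Boolean algebra if and only if $\mu_R$ has the Lusin property. This algebra is then isomorphic to $\mathbb B$. This is the case whenever $\mu$ has the Lusin property.*

*Proof.* By (1), $\varphi$ is an order isomorphism from the reduced sublocales onto $\Lambda=\varphi(S(E))=\varphi(S(R))$. This is a sublattice of $\mathbb B$, closed under all infima.

If $\mu$ or $\mu_R$ has the Lusin property, then $\bar\mu$ is σ-additive on $S(R)$, so $\Lambda$ is closed under countable suprema. Every element of $\mathbb B$ is the upper limit of a sequence of classes of clopen sets. Hence $\Lambda=\mathbb B$.

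Conversely, if $\Lambda$ is Boolean, it is closed under all suprema. Given increasing constructibles $H_n$, write $\bigvee\varphi(H_n)=\varphi(A)$. For every constructible $H\supset A$, the sublocale $H_n-H$ is null, hence disjoint from $R$. By (F2), $\bigcup(H_n\cap R)\subset A$. Since $\bar\mu(A)=\sup\mu(H_n)$, the measure $\mu_R$ satisfies (P). ∎

### 6. Unbounded measures.

Sums and directed suprema of σ-additive maps are σ-additive. Let $\mathcal J\subset S(E)$ be nonempty, downward closed, and closed under countable unions. The map $\infty_{\mathcal J}$, equal to $0$ on $\mathcal J$ and to $\infty$ elsewhere, is also σ-additive.

**Proposition 3.** *Let $\mu$ be a possibly unbounded measure. It has a σ-additive extension for which the opens of finite measure have reductions if and only if its restriction to each such open has the Lusin property.*

*Proof.* Necessity follows from Theorem 1. Conversely, for $U$ open of finite measure, put $\nu_U(A)=\overline{\mu|_U}(A\cap U)$. These maps are σ-additive by (F1). If $U\subset U'$, then $\nu_U(A)=\nu_{U'}(A\cap U)$, so the family is directed. Let $\mathcal J$ consist of the sublocales of the union of all these $U$. Then $\sup_U\nu_U+\infty_{\mathcal J}$ extends $\mu$, and it agrees with $\overline{\mu|_U}$ on each $S(U)$. ∎

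---
⁽⁵⁾ This is Mirsky's argument. For measurable versions see B. Bosek, J. Grytczuk and Z. Lonc, *Dilworth's theorem for Borel posets*, arXiv:2004.02162.
⁽⁶⁾ J. Madden, *κ-frames*, J. Pure Appl. Algebra 70 (1991). See also R. Bernardes, *Lebesgue integration on σ-locales: simple functions*, arXiv:2408.13911, §2.2.

## III – MEASURE THEORY IN ANALYTIC SPACES

### 1. Notation.

Every second countable $T_0$ space can be realised as a set $X\subset\mathcal P(\mathbb N)$, with basic opens
$$U_a=\{x\in X\mid a\subset x\},\qquad a\subset\mathbb N\text{ finite}.$$
We call the space *analytic* if $X$ can be chosen analytic for the Cantor topology of $\mathcal P(\mathbb N)$. Quasi-Polish spaces are analytic. They include the Polish spaces and the second countable locally compact sober spaces.⁽⁷⁾

Fix an analytic $X$. The two topologies on $X$ have the same Borel sets. A finite Borel measure on $X$ is inner regular for the Cantor-compact sets, and analytic sets are measurable for it. It restricts to a measure on the locale $[X]$, because the base is countable. When $X$ is quasi-Polish, every bounded measure on $[X]$ arises in this way.⁽⁸⁾

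If $K\subset X$ is Cantor-compact, its closure in $X$ is
$$\overline K=\{y\in X\mid y\subset x\text{ for some }x\in K\}.\tag{2}$$
Indeed, if $y\in\overline K$, the sets $K\cap U_a$ with $a\subset y$ form a filtered family of nonempty Cantor-compact sets, so they have a common point. The other inclusion is clear.

### 2. Locally closed points.

**Lemma 1.** *If a finite Borel measure $\mu$ on $X$ has a σ-additive extension $\nu$ to $S([X])$, then it satisfies (P).*

*Proof.* Let $S$ be the union of an increasing sequence of constructible sets. By (F4), $\nu[S]=\mu(S)$. We must prove $\bar\mu[S]\le\mu(S)$. Put
$$M_a=\{x\in U_a\mid\text{no }y\in S\cap U_a\text{ satisfies }y\subset x\},\qquad M=\bigcup_aM_a.$$
These sets are measurable, since $U_a\setminus M_a$ is analytic.

Let $K\subset M_a$ be Cantor-compact. By (2), the locally closed set $\overline K\cap U_a$ contains $K$ and misses $S$. Taking finite unions of such sets gives
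$$\bar\mu[S]\le\mu(X\setminus M).$$

Now let $K\subset X\setminus M$ be Cantor-compact. A locally closed set containing a point $x\in K$ contains $U_a\cap\overline{\{x\}}$ for some finite $a\subset x$, so it meets $S$. Hence every constructible set containing $S$ contains $K$. By (F2), $[K]\subset[S]$.

The set $X\setminus K$ is Cantor-open in $X$, hence a countable increasing union of constructible sets. So $\nu[X\setminus K]=\mu(X\setminus K)$. Since $[K]\cup[X\setminus K]=[X]$, we obtain
$$\mu(K)\le\nu[K]\le\nu[S]=\mu(S).$$
Therefore $\mu(X\setminus M)\le\mu(S)$. ∎

**Theorem 2.** *For a finite Borel measure $\mu$ on an analytic space $X$, the following are equivalent.*

*a) The measure $\mu$ has a σ-additive extension to all sublocales.*

*b) It has the Lusin property.*

*c) Almost every point of $X$ is locally closed.*

*d) It is carried by the locally closed subspaces that are compact and metrizable.*

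*Moreover, $\mu^*$ is strictly additive if and only if almost every point is closed.*

*Proof.* Lemma 1 and Theorem 1 give a) ⟺ b). The corollary in II.4 gives d) ⟹ b).

b) ⟹ c). A locally closed set adapted to the base $(U_a)$ carries the Cantor topology. Its points are closed in it, hence locally closed in $X$.

c) ⟹ d). Let $N_a$ be the set of minimal elements of $U_a$ for inclusion. It is measurable, since $U_a\setminus N_a$ is analytic. The set of locally closed points is $\bigcup_aN_a$.

For Cantor-compact $K\subset N_a$, formula (2) gives $K=\overline K\cap U_a$. So $K$ is locally closed. The same identity holds for its Cantor-closed subsets, so the two topologies agree on $K$. By inner regularity, these sets $K$ carry $\mu$.

For the last assertion, repeat these two arguments with closed adapted sets and with $a=\emptyset$, using II.4. ∎

**Examples.** Give $[0,1]$ the Scott topology, whose proper opens are the intervals $(t,1]$. Only $0$ is locally closed, so Lebesgue measure has no σ-additive extension to the sublocales of this space. In contrast, Leroy's theorem holds, with his own formula, on every analytic $T_1$ space, regular or not.

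**Corollary.** *Every Borel measure on $X$ with values in $[0,\infty]$ has a σ-additive extension $\nu$ to all sublocales if and only if every point of $X$ is locally closed. In that case $\nu$ can be chosen invariant under all homeomorphisms preserving $\mu$, and such that*
$$\nu[S]=\inf\{\mu(B)\mid B\text{ Borel},\ S\subset B\}\qquad\text{for every }S\subset X.\tag{3}$$

*Proof.* For necessity, apply Theorem 2 to Dirac measures.

Suppose that all points are locally closed. If $\mu$ is finite, d) shows that every Borel set is approximated from inside by constructible sets. Taking complements, we see that $\bar\mu$ satisfies (3).

In general, put $\mu_B=\mu(\,\cdot\cap B)$ for each Borel set $B$ of finite measure. Let $\mathcal J$ consist of the sublocales contained in $[B']$ for some σ-finite Borel set $B'$. By II.6,
$$\nu=\sup_B\overline{\mu_B}+\infty_{\mathcal J}$$
is σ-additive. It is invariant by construction.

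If $S$ lies in a σ-finite Borel set, (3) follows from the finite case and the continuity of ordinary outer measure along increasing sequences. Otherwise both sides of (3) are infinite. Indeed, $[S]\subset[B']$ implies $S\subset B'$, because points are constructible. ∎

This applies, for instance, to all Hausdorff measures on $\mathbb R^d$.

---
⁽⁷⁾ M. de Brecht, *Quasi-Polish spaces*, Ann. Pure Appl. Logic 164 (2013).
⁽⁸⁾ M. de Brecht, J. Goubault-Larrecq, X. Jia and Z. Lyu, *Domain-complete and LCS-complete spaces*, arXiv:1902.11142, Theorem 1.1.

## IV – OTHER EXTENSIONS

On an analytic space, requiring reductions does not affect the existence of an extension. We now show that it does affect uniqueness, by composing $\bar\mu$ with an endomorphism of the lattice of sublocales.

### 1. Traces on small compact sets.

Let $Y$ be a metric space whose closed balls are compact. Let $\kappa$ be an outer measure on $Y$ that vanishes on points. Assume that every $\kappa$-null set has open neighbourhoods of arbitrarily small $\kappa$-measure. Call a set *small* if it is compact and $\kappa$-null. For a sublocale $A$ of $Y$, put
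$$A^\kappa=\bigcup_{K\text{ small}}(A\cap K).$$

**Lemma 1.** *The map $A\mapsto A^\kappa$ fixes every subspace, and preserves all unions and all countable intersections.*⁽⁹⁾

*Proof.* A subspace is the union of its points, which are small. Unions are preserved by (F1).

Let $A=\bigcap_nA_n$. Clearly $A^\kappa\subset\bigcap A_n^\kappa$. For the reverse inclusion we use (F3). Let $P$ be a closed set in which every $A_n^\kappa\cap P$ is dense. We must show that $A^\kappa\cap P$ is dense in $P$.

a) Say that a set $K\subset P$ has *type $n$* if it is small and nonempty, and $A_n\cap K$ is dense in $K$. Finite unions of sets of type $n$ have type $n$.

Every open $W$ meeting $P$ contains a set of type $n$. To see this, take an open $W'$ meeting $P$, with $\overline{W'}\subset W$. By density and (F1), $A_n\cap K\cap P\cap W'\ne\emptyset$ for some small $K$. The closure of this sublocale has type $n$ and lies in $W$.

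b) Let $W_0$ be an open ball centred at a point $p\in P$, and put $K_0=\{p\}$. Fix a sequence $(n_j)_{j\ge1}$ in which every index occurs infinitely often.

Suppose that we have an open $W_{j-1}$ and a small set $K_{j-1}\subset P\cap W_{j-1}$. Apply a) near each point of a sufficiently fine finite net of $K_{j-1}$. This gives a set $T_j\subset W_{j-1}$ of type $n_j$ such that every point of $K_{j-1}$ is within $1/j$ of $T_j$. Put $K_j=K_{j-1}\cup T_j$, and choose an open $W_j$ with
$$K_j\subset W_j,\qquad\overline{W_j}\subset W_{j-1},\qquad\kappa(W_j)<1/j.$$

c) Let $K$ be the closure of $\bigcup K_j$. It lies in $\overline{W_{j+1}}\subset W_j$ for every $j$, so it is small. For each $n$, the union of the $T_j$ with $n_j=n$ is dense in $K$. Thus $A_n\cap K$ is dense in $K$ for every $n$, and
$$\emptyset\ne\gamma(K)\subset A\cap K\subset A^\kappa\cap P\cap W_0.$$
Since $W_0$ was arbitrary, $A^\kappa\cap P$ is dense in $P$. ∎

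### 2. Uniqueness.

**Theorem 3.** *Let $\mu$ be a finite Borel measure on an analytic space $X$, satisfying the conditions of Theorem 2. Its σ-additive extension to all sublocales is unique if and only if $\mu$ is concentrated on a countable set.*

*Proof.* Suppose that $\mu$ is concentrated on a countable set. Each atom $x$ is locally closed, and the one-point sublocale $\{x\}$ is either contained in a given sublocale $A$ or disjoint from it. Every σ-additive extension $\nu$ therefore satisfies
$$\sum_{\{x\}\subset A}\mu\{x\}\le\nu(A)\le\mu(X)-\sum_{\{x\}\cap A=\emptyset}\mu\{x\},$$
where the sums run over atoms. The two bounds are equal.

Otherwise, Theorem 2 d) and inner regularity give a locally closed compact metrizable $Y$, of positive measure and containing no atom. Let $\kappa$ be the outer measure of $\mu|_Y$. By Lemma 1,
$$\nu(A)=\bar\mu(A-Y)+\bar\mu\big((A\cap Y)^\kappa\big)$$
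is a σ-additive extension of $\mu$.

Put $Z=\bigcap_{K\text{ small}}(Y-K)$. This intersection is filtered, so $\bar\mu(Z)=\mu(Y)>0$. But $Z^\kappa=\emptyset$, so $\nu(Z)=0$. ∎

Let $\lambda$ be Lebesgue measure on $\mathbb R^d$, and $\bar\lambda$ its extension from II, Proposition 3. On bounded sublocales, $\bar\lambda$ is the outer measure of Leroy and Simpson.

**Theorem 4.** *There are σ-additive, isometry-invariant extensions $\lambda_s$ of $\lambda$, for $0<s\le d$, which are pairwise distinct and distinct from $\bar\lambda$. Each gives every subset of $\mathbb R^d$ its Lebesgue outer measure. Each is continuous along decreasing sequences of bounded sublocales.*

*Proof.* Take for $\kappa$ the $s$-dimensional Hausdorff content, whose null sets are those of $\mathcal H^s$. Write $A^{(s)}$ for $A^\kappa$, and put $\lambda_s(A)=\bar\lambda(A^{(s)})$. The construction commutes with isometries. Lemma 1 gives all the other assertions except distinctness.

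Let $Q$ be the open unit cube. For $0<t\le d$, put $Z_t=\bigcap(Q-K)$, where $K$ ranges over the compact $\mathcal H^t$-null sets. As above, $\bar\lambda(Z_t)=1$ and $\lambda_t(Z_t)=0$. It remains to show that $\lambda_s(Z_t)=1$ when $t<s$.

If not, $Z_t^{(s)}$ is disjoint from a compact set $F\subset Q$ with $\lambda(F)>0$. Then $\mathcal H^t(F)=\infty$. By Besicovitch's theorem⁽¹⁰⁾, such an $F$ contains a compact $K$ with $0<\mathcal H^t(K)<\infty$.

By I, Lemma 1, the sublocale $K\cap Z_t$ has full measure for the canonical extension of $\mathcal H^t|_K$, so it is nonempty. But $\mathcal H^s(K)=0$, so $K\cap Z_t\subset Z_t^{(s)}\cap F=\emptyset$. This is a contradiction. ∎

---
⁽⁹⁾ The approximation in step b) is of a kind familiar from the theory of $G_\delta$ ideals of compact sets, developed by Kechris, Louveau and Woodin, and by Solecki.
⁽¹⁰⁾ A. S. Besicovitch, *On existence of subsets of finite measure of sets of infinite measure*, Indag. Math. 14 (1952).

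## V – ANNEX: THREE EXAMPLES

### 1. The Hausdorff axiom is not enough.

**Proposition 1.** *Some Borel probability measure on a second countable Hausdorff space fails the Lusin property. In particular, analyticity cannot be removed from Theorem 2.*

*Proof.* By Bernstein's construction, partition $[0,1]$ into sets $D_n$, $n\in\mathbb N\cup\{\infty\}$, each meeting every nonempty perfect set. Refine the usual topology by declaring the sets $U_n=\bigcup_{n\le k\le\infty}D_k$, $n\in\mathbb N$, to be open. The topology of $D_\infty$ is unchanged. So $\mu(B)=\lambda^*(B\cap D_\infty)$ is a Borel probability measure, where $\lambda^*$ is Lebesgue outer measure.

Suppose that $L$ is adapted to $(U_n)$ and has positive measure. After shrinking it, we may write $L=F\cap I\cap U_j$, with $F$ closed and $I$ open in the usual topology. The complement of $F$ has the form $\bigcup(V_n\cap U_n)$, with the $V_n$ open in the usual topology.

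The set $I\setminus\bigcup V_n$ lies in $F$ and has the same trace on $D_\infty$ as $L$. It therefore has positive Lebesgue measure, and contains a nonempty perfect set $P$. Any point of $P\cap D_j$ belongs to $L\setminus U_{j+1}$. It also lies in the closure of $P\cap D_\infty\subset L\cap U_{j+1}$. So $L$ is not adapted. ∎

### 2. Reductions cannot be omitted from Theorem 1.

On an irreducible space, let $\delta$ be the measure equal to $1$ on every nonempty open.

**Proposition 2.** *Some measure without the Lusin property has a σ-additive extension.*

*Proof.* Let $X=\mathbb N\sqcup\omega_1$. Take as proper closed sets the sets $F\sqcup G$, with $F$ finite and $G$ empty or of the form $[0,\beta]$. This space is irreducible. A locally closed set of positive $\delta$-measure is a nonempty open. It contains some $n\in\mathbb N$, and remains dense when $n$ is removed. So it is not adapted to $(X\setminus\{n\})_{n\in\mathbb N}$.

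For a sublocale $A$, put $p(A)=\{\alpha<\omega_1\mid[\{\alpha\}]\subset A\}$. By distributivity, $p$ preserves finite unions and intersections. A locally closed set containing a limit ordinal $\alpha$ contains an interval $(\beta,\alpha]$ with $\beta<\alpha$. By (F2), $p(A)$ is therefore closed in the order topology.

As for the Dieudonné measure, put $\nu(A)=1$ if $p(A)$ is unbounded, and $\nu(A)=0$ otherwise. Two closed unbounded sets have unbounded intersection, so $\nu$ is a strictly additive extension of $\delta$.

Suppose that $\nu(A_n)=0$ for all $n$. Choose $\beta$ bounding all the $p(A_n)$, and let $\alpha>\beta$. By (F3), a nonempty sublocale of the locally closed set $(\beta,\alpha]$ contains the generic point of its closure in that set. So $(\beta,\alpha]$ is disjoint from every $A_n$, and by (F1) from their union. Hence $\nu(\bigcup A_n)=0$. ∎

### 3. The Banach–Ulam problem.

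**Proposition 3.** *Give an infinite set $I$ the cofinite topology. Then $\delta$ has a σ-additive extension if and only if some countably additive probability measure, defined on all subsets of $I$, vanishes on points.*

*Proof.* Points are closed, so by (F1) the map $p(A)=\{i\in I\mid\{i\}\subset A\}$ preserves all unions and intersections. If $\rho$ is such a probability measure, then $\rho\circ p$ is a σ-additive extension of $\delta$.

Conversely, given a σ-additive extension $\nu$, put $\rho(S)=\nu[S]$. This map is continuous along increasing sequences and vanishes on countable sets. A countably infinite set is dense, so $\nu(\gamma(I))=0$. If $S$ and $S'$ are disjoint, then $[S]\cap[S']$ contains no point of $I$. By (F3) it lies in $\gamma(I)$. Hence $\rho$ is additive. ∎

When $I$ has the cardinality of the continuum, this locale is that of $\operatorname{Spec}\mathbb C[t]$. The extension then does not exist under the continuum hypothesis. Its existence is consistent with ZFC if a measurable cardinal is.⁽¹¹⁾

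---
⁽¹¹⁾ S. Banach and K. Kuratowski, *Sur une généralisation du problème de la mesure*, Fund. Math. 14 (1929); R. M. Solovay, *Real-valued measurable cardinals*, Proc. Sympos. Pure Math. 13, Part I (1971).
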